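\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\Oe}{\tilde{O}_{\epsilon}}
\newcommand{\load}{\mathrm{load}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title{Sublinear $(1.5+\epsilon)$-Approximate Matching via Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhattacharya, Kiss and Saranurak [STOC'23] showed that the maximum matching size of a general graph can be estimated within a factor of $1.5+\eps$ in $n^{2-\Theta(\eps^2)}$ time. Their proof, like the independent one of Behnezhad, Roghani and Rubinstein [STOC'23], uses edge-degree constrained subgraphs (EDCS) to reduce the problem to graphs of small degree.

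We give a simpler reduction, which recovers all three parts of their main theorem. For $O(1/\eps^2)$ rounds, every node samples some of its neighbors and picks the least loaded one that it has not picked before. The loads define a sparse subgraph. Its approximation guarantee follows from the Tutte--Berge formula by adding two counting inequalities. The proof uses no EDCS theorem, no potential function and no preliminary estimate of the matching size.
\end{abstract}

\section{Introduction}

We consider the problem of estimating $\mu(G)$, the size of a maximum matching in a graph $G$, while reading only a small part of $G$.

\paragraph{The model.}
Let $G=(V,E)$ be a simple graph with $n$ nodes, $m\ge1$ edges, maximum degree $\Delta$ and average degree $d$. An algorithm knows $V$ and learns about $E$ through unit-time queries of one of two kinds. An \emph{adjacency-matrix} query asks whether two nodes are adjacent. An \emph{adjacency-list} query $(v,i)$ asks for the $i$-th neighbor of $v$, and gets $\perp$ if there is none. A number $\alpha$ is an \emph{$(a,b)$-approximation} if $\alpha\le\mu(G)\le a\alpha+b$. When $b=0$ we call it an \emph{$a$-approximation}.\footnote{The notation $\Oe(\cdot)$ suppresses $\mathrm{polylog}(n)$ factors and factors depending only on $\eps$. ``Whp'' means with probability $1-1/\mathrm{poly}(n)$.}

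\paragraph{Previous Work.}
On graphs of small degree, Yoshida, Yamamoto and Ito~\cite{YYI12} obtained a $(1,\eps n)$-approximation with $\Delta^{O(1/\eps^2)}$ queries. Levi, Rubinfeld and Yodpinyanee~\cite{LRY17} turned their method into a local computation algorithm. These bounds give nothing on dense graphs. There, Behnezhad~\cite{Beh21a} reached the factor $2+\eps$ in $\Oe(n)$ time, and \cite{BRRS23} went slightly below $2$.

The factor $1.5+\eps$ is due to Bhattacharya, Kiss and Saranurak~\cite{BKS23a} and, independently, Behnezhad, Roghani and Rubinstein~\cite{BRR23}. Both papers build a relaxed EDCS from sampled edges by insertions and deletions, add the edges that violate its constraints, and run the small-degree algorithm on the result. Both take the approximation guarantee from Bernstein~\cite{Ber20}, who derives it from the EDCS theorem for general graphs. That theorem was proved by Bernstein and Stein~\cite{BS16}. Assadi and Bernstein~\cite{AB19} gave a simpler proof, which reduces to the bipartite case through the Lov\'asz Local Lemma. Behnezhad~\cite{Beh21b} gave another, which follows augmenting paths through the Gallai--Edmonds decomposition.

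Later, \cite{BKS23b} obtained a $(1,\eps n)$-approximation in $n^{2-\Omega_\eps(1)}$ time under adjacency-matrix queries, by a longer argument with nested matching oracles. Cohen and Roghani~\cite{CR26} recently lowered the small-degree exponent to $O(1/\eps)$ for bipartite and fractional matchings.

\paragraph{Our Results.}
We give a new proof of the main theorem of~\cite{BKS23a}.

\begin{thm}\label{thm:main}
For every $\eps>0$, each of the following estimates of $\mu(G)$ can be computed whp:
\begin{enumerate}
\item a $(1.5+\eps)$-approximation, in $\Oe\big(n\Delta^{1-\Theta(\eps^2)}\big)$ time with adjacency-list queries;
\item a $(1.5,\eps n)$-approximation, in $\Oe\big(nd^{1-\Theta(\eps^2)}\big)$ time with adjacency-list queries;
\item a $(1.5,\eps n)$-approximation, in $\Oe\big(n^{2-\Theta(\eps^2)}\big)$ time with adjacency-matrix queries.
\end{enumerate}
\end{thm}

Apart from textbook facts, the only result we cite without proof is the small-degree algorithm of~\cite{YYI12,LRY17}, on which both earlier proofs also rely. The reduction to small degree, including the factor $1.5$, is proved here in full. Table~\ref{tab:compare} shows what it replaces.

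\begin{table}[ht]
\centering\small
\begin{tabular}{|l|p{0.37\textwidth}|p{0.3\textwidth}|}
\hline
Task & \cite{BKS23a} & This paper\\
\hline\hline
Factor $1.5$ & EDCS theorem and its extension in \cite{Ber20}, both cited & a direct count (Lemma~\ref{lem:approx})\\
\hline
Termination & potential function for insertions and deletions & fixed number of rounds, no deletions\\
\hline
Sampling rate & needs an estimate of $m$, or the $(2+\eps)$-approximation of \cite{Beh21a} & fixed in advance\\
\hline
High-degree nodes & a further sampling phase & recognized exactly when visited\\
\hline
The three bounds & three implementations & one implementation\\
\hline
\end{tabular}
\caption{The two reductions to graphs of small degree.}\label{tab:compare}
\end{table}

\paragraph{Our Techniques.}
We retain the outline of~\cite{BKS23a,BRR23}: define a sparse subgraph implicitly from a sample, discard its high-degree nodes, and run the small-degree algorithm. Our contribution is the subgraph and its analysis.

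In each round, every node $v$ samples about a $1/D$ fraction of its neighbors and picks a new one of least \emph{load}. The load of a node is the number of times it has been picked. The subgraph joins $v$ to its picks and to the neighbors that would have been better picks. It is sparse because few neighbors beat the best member of a random sample. For the approximation guarantee, consider an edge $xx'$ of a maximum matching that the subgraph misses. Then $x$ always found a neighbor no more loaded than $x'$. If the picks of such nodes $x$ had low load, they must be spread over many nodes. If they had high load, many nodes must have picked the mates $x'$. In either case the Tutte--Berge formula shows that the subgraph has a large matching.

\paragraph{Remarks.}
Several ingredients have precedents. Choosing a least loaded neighbor is the \textsc{Balance} rule of Kalyanasundaram and Pruhs~\cite{KP00}. Our two inequalities split the value of each pick between its endpoints, as primal--dual analyses of online matching do (see~\cite{DJK13}). Balanced fractional assignments underlie the $3/2$-approximate sparsifier of Goel, Kapralov and Khanna~\cite{GKK12} for explicitly given bipartite graphs. Letting every node of a general graph both send and receive load also appears in~\cite{CR26}. The closest predecessor of Lemma~\ref{lem:approx} is~\cite{Beh21b}, which also analyzes a sparsifier through its own Tutte--Berge set. Our count does not need augmenting paths or the finer Gallai--Edmonds structure used there.

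\section{Preliminaries}\label{sec:prelims}

\paragraph{Key Notations:}
We identify an edge set $S\subseteq E$ with the graph $(V,S)$. It suffices to prove Theorem~\ref{thm:main} for $\eps\le1/4$, and with $O(\eps)$ in place of $\eps$ in the approximation guarantees. We fix
\begin{equation}\label{eq:params}
s:=\lceil 6/\eps\rceil,\qquad k:=2s^2+3s,\qquad\text{so that}\qquad
\frac{k+1}{k-2s}=\frac{(2s+1)(s+1)}{(2s+1)s}=1+\frac1s .
\end{equation}

\paragraph{Rows:}
We treat the two query models together. The \emph{row} of a node $v$ is an array of known length $r_v\le n$. Each neighbor of $v$ occupies exactly one cell, the other cells are blank, and reading a cell costs one query. Let $R:=\sum_v r_v$. Under adjacency-matrix queries, $r_v=n$ and $R=n^2$. Under adjacency-list queries, $r_v=\deg(v)$ and $R=nd$; all the degrees can be found by binary search in $O(n\log n)$ time.

\medskip
We use Hoeffding's inequality and the following two theorems.

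\begin{thm}[Tutte--Berge formula; see \cite{LP86}]\label{thm:TB}
Every graph $S$ has a set of nodes $A$ such that
$\mu(S)=|A|+\sum_C\lfloor |C|/2\rfloor$,
where $C$ ranges over the node sets of the connected components of $S-A$.
\end{thm}

\begin{thm}[\cite{LRY17}, building on \cite{YYI12}]\label{thm:LCA}
Let $0<\delta<1$, and let $F$ be an $n$-node graph, given by adjacency-list queries together with a bound $L\ge2$ on its degrees. There is a randomized algorithm that answers each question ``is node $v$ matched?'' in $(L/\delta)^{O(1/\delta^2)}\,\mathrm{polylog}(n)$ time.\footnote{A question about a node amounts to at most $L$ questions about edges, and the bound absorbs this factor.} Whp, its answers for all $v$ agree with a single matching $M$ of $F$, which depends only on $F$ and the random bits, and which satisfies $\mu(F)\le(1+\delta)|M|$.
\end{thm}

\section{A Schematic Algorithm}\label{sec:schematic}

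The algorithm in Figure~\ref{fig:alg} takes an integer parameter $D\ge1$ and defines a subgraph $S$ of $G$. It records the set $P(v)$ of nodes picked by $v$, the load $\theta_t(v)$ that $v$ found at its pick in round $t$, and the load $\ell_t(u)$ of each node $u$ at the end of round $t$. It does not list the edges of $S$. We show that $S$ is sparse and contains a large matching.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\begin{tabbing}
0.\quad\=\quad\ \=\quad\ \=\quad\ \=\kill
1.\>$\load(v)\gets0$ and $P(v)\gets\emptyset$ for all $v\in V$.\\
2.\>\textsc{For} $t=1,\dots,k$: \qquad // round $t$\\
3.\>\>\textsc{For} each $v\in V$, one at a time: \qquad // a turn of $v$\\
4.\>\>\>Read $\lceil 4r_v\ln(kn)/D\rceil$ independent, uniformly random cells of the row of $v$.\\
5.\>\>\>\textsc{If} they contain a node outside $P(v)$, let $u$ be such a node of least load:\\
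6.\>\>\>\>$\theta_t(v)\gets\load(u)$; \ $\load(u)\gets\load(u)+1$; \ add $u$ to $P(v)$. \quad // $v$ picks $u$\\
7.\>\>\>\textsc{Else} $\theta_t(v)\gets\infty$.\\
8.\>\>$\ell_t(u)\gets\load(u)$ for all $u\in V$.\\
9.\>Say that $v$ \emph{keeps} a neighbor $u$ if $u\in P(v)$, or if $\ell_t(u)<\theta_t(v)$ for some $t$.\\
\>Let $S$ be the set of edges of $G$ in which at least one endpoint keeps the other.
\end{tabbing}
\end{minipage}}
\caption{The load-balancing sparsifier with parameter $D$.}\label{fig:alg}
\end{figure}

\begin{lem}\label{lem:sparse}
Whp, every node keeps at most $kD$ neighbors, and hence $|S|\le kDn$.
\end{lem}

\begin{proof}
Consider the turn of $v$ in round $t$, and condition on everything before it. Sort the neighbors of $v$ outside $P(v)$ by their current load. If there are at least $D$ of them, the sample misses the first $D$ with probability at most
$(1-D/r_v)^{4r_v\ln(kn)/D}\le(kn)^{-4}$.
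So whp this happens in none of the $kn$ turns. Then, in each turn, at most $D-1$ of the sorted neighbors have current load below $\theta_t(v)$. Loads never decrease, so at most $D-1$ of them satisfy $\ell_t(u)<\theta_t(v)$. Thus $v$ keeps at most $k(D-1)$ neighbors besides its at most $k$ picks.
\end{proof}

\begin{lem}\label{lem:approx}
For every outcome of the sampling, $\mu(G)\le\frac32\left(1+\frac1s\right)^2\mu(S)$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:TB} to $S$ to get the set $A$. Call a component of $S-A$ \emph{small} if it has at most $s$ nodes, and let $B$ be the union of the other components. Put
\[
\rho:=|A|+|B|/2,\qquad \sigma:=\sum_{C\text{ small}}\lfloor|C|/2\rfloor .
\]
A component $C$ with more than $s$ nodes has $|C|/2\le(1+1/s)\lfloor|C|/2\rfloor$. Hence
\begin{equation}\label{eq:S}
\rho+\sigma\le(1+1/s)\,\mu(S).
\end{equation}
Fix a maximum matching of $G$, and write $x'$ for the mate of a matched node $x$. Let $X$ be the set of matched nodes $x$ such that $x$ lies in a small component and $x'$ lies in a different component of $S-A$. Each edge of the matching touches $A$, lies inside a small component, or has both endpoints in $B\cup X$. Hence
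\begin{equation}\label{eq:G}
\mu(G)\le\rho+\sigma+|X|/2 .
\end{equation}

It remains to bound $|X|$. For $x\in X$, the edge $xx'$ is not in $S$, so $x$ does not keep $x'$. Therefore $\theta_t(x)\le\ell_t(x')$ for every $t$. In particular, $x$ picks a node in every round. Note also that every pick is an edge of $S$, so no pick joins two different components of $S-A$. Let $K:=1+2+\dots+k$.

\smallskip
\emph{Picks received by the mates.} The mates $x'$ of the nodes $x\in X$ are distinct and lie outside $A$. In the first $t$ rounds, the nodes of $A\cup B$ make at most $t(|A|+|B|)$ picks in total. Any other node that picks $x'$ shares a small component with $x'$, and picks it only once. So $\sum_{x\in X}\ell_t(x')\le t(|A|+|B|)+s|X|$. Summing over $t$ gives
\begin{equation}\label{eq:received}
\sum_{x\in X}\sum_{t=1}^k\theta_t(x)\ \le\ K(|A|+|B|)+sk|X| .
\end{equation}

\emph{Picks made by $X$.} Give the pick of $x\in X$ in round $t$ the value $k-\theta_t(x)$, which may be negative. The picks of any one node of $A$ find it at distinct nonnegative integer loads, so their total value is at most $k+(k-1)+\dots+1=K$. The picks of $x$ outside $A$ are distinct nodes of its own small component. There are at most $s$ of them, each of value at most $k$. Hence
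\begin{equation}\label{eq:made}
\sum_{x\in X}\sum_{t=1}^k\big(k-\theta_t(x)\big)\ \le\ K|A|+sk|X| .
\end{equation}

Adding \eqref{eq:received} and \eqref{eq:made} gives $k^2|X|\le k(k+1)\rho+2sk|X|$. By \eqref{eq:params}, this means $|X|\le(1+1/s)\rho$. Now \eqref{eq:G} gives $\mu(G)\le\frac32(1+1/s)(\rho+\sigma)$, and \eqref{eq:S} completes the proof.
\end{proof}

\section{Implementation}\label{sec:implementation}

We implement the algorithm once, in terms of rows. The three parts of Theorem~\ref{thm:main} then come from three choices of the parameter $z$ below.

\begin{thm}\label{thm:rows}
There is $\gamma=\Theta(\eps^2)$, with $0<\gamma\le1/2$, for which the following holds. Given the rows of $G$ and a number $z$ with $\max\{1,R/n\}\le z\le n$, we can compute in $\Oe(nz^{1-\gamma})$ time, whp, a number $\alpha$ such that
\[
\alpha\le\mu(G)\le(3/2+\eps)\,\alpha+\eps n/z^{\gamma}.
\]
\end{thm}

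\begin{proof}
Let $D:=\lceil4z^\gamma/\eps\rceil$ and $L:=2kD^2$. We choose $\gamma$ at the end.

\paragraph{Step 1: Balancing the loads.}
Run lines 1--8 of Figure~\ref{fig:alg}, and condition on the event of Lemma~\ref{lem:sparse}. This takes $\Oe(n+R/D)=\Oe(nz^{1-\gamma})$ time. From the stored $P$, $\theta$ and $\ell$, we can test in $O(k)$ time whether a given edge of $G$ lies in $S$. So we can list the $S$-neighbors of a node in $O(kn)$ time by scanning its row.

\paragraph{Step 2: Discarding high-degree nodes.}
Call a node \emph{heavy} if its degree in $S$ exceeds $L$. Let $S'$ consist of the edges of $S$ with no heavy endpoint. There are at most $2|S|/L\le n/D$ heavy nodes, so $\mu(S)\le\mu(S')+n/D$.

We produce adjacency lists of $S'$ on demand. Given $v$, scan its row. If $v$ is heavy, its list is empty. Otherwise, scan the rows of its at most $L$ neighbors in $S$, and list in row order those that are not heavy. Thus an adjacency-list query to $S'$ takes $O(kLn)$ time.

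\paragraph{Step 3: Estimating $\mu(S')$.}
Apply Theorem~\ref{thm:LCA} to $S'$ with degree bound $L$ and $\delta=1/s$, and let $M$ be the matching it provides whp. Ask about $T:=\lceil2D^2\ln n\rceil$ independent, uniformly random nodes, and let $f$ be the fraction that are matched. By Hoeffding's inequality, $\big|f-2|M|/n\big|\le1/D$ with probability at least $1-2n^{-4}$. We return $\alpha:=\max\{0,\,(f-1/D)\,n/2\}$, which then satisfies $|M|-n/D\le\alpha\le|M|$.

\paragraph{Approximation guarantee:}
We have $\alpha\le|M|\le\mu(G)$. By Lemma~\ref{lem:approx} and Steps 2 and 3,
\[
\mu(G)\le\tfrac32\left(1+\tfrac1s\right)^2\left(\mu(S')+\tfrac nD\right)
\le\tfrac32\left(1+\tfrac1s\right)^3\left(\alpha+\tfrac{2n}D\right)
\le\left(\tfrac32+\eps\right)\alpha+\tfrac{4n}D .
\]
The last step uses $(1+1/s)^3\le1+4/s\le1+2\eps/3$. Finally, $4n/D\le\eps n/z^\gamma$.

\paragraph{Running time:}
Both $T$ and $L$ are $\Oe(z^{2\gamma})$, and $L$ contains no logarithmic factor. So Steps 2 and 3 take
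\[
T\cdot(Ls)^{O(s^2)}\cdot kLn\cdot\mathrm{polylog}(n)=\Oe\big(nz^{c\gamma/\eps^2}\big)
\]
time, for an absolute constant $c\ge1$. With $\gamma:=\eps^2/(2c)$, this is $\Oe(nz^{1/2})\le\Oe(nz^{1-\gamma})$.
\end{proof}

\subsection{$(3/2,\eps n)$-Approximation with Adjacency-Matrix Queries}

Apply Theorem~\ref{thm:rows} with $z=n$. The time is $\Oe(n^{2-\gamma})$. Since $\alpha\le n$ and $z\ge1$, the output is a $(3/2,2\eps n)$-approximation. This proves part 3 of Theorem~\ref{thm:main}.

\subsection{$(3/2,\eps n)$-Approximation with Adjacency-List Queries}

Compute the degrees and apply Theorem~\ref{thm:rows} with $z=\max\{1,d\}$. This again gives a $(3/2,2\eps n)$-approximation. The time is $\Oe(nd^{1-\gamma})$ provided that $d\ge\eps$, which we may assume.\footnote{Before computing the degrees, estimate the fraction of non-isolated nodes within $\pm\eps$ whp, using $O(\eps^{-2}\log n)$ random nodes. If the estimate is at most $2\eps$, then $\mu(G)\le2\eps n$ and we return $0$. Otherwise $d\ge\eps$.} This proves part 2.

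\subsection{$(3/2+\eps)$-Approximation with Adjacency-List Queries}

Compute the degrees, and from them $m$ and $\Delta$.

If $m\ge n\Delta^{1-\gamma}$, apply Theorem~\ref{thm:rows} with $z=\Delta$. The endpoints of a maximum matching cover all the edges, so $m\le2\Delta\mu(G)$, and therefore $n/\Delta^\gamma\le2\mu(G)$. Thus $\mu(G)\le(3/2+\eps)\alpha+2\eps\mu(G)$. As $\eps\le1/4$, this gives $\alpha\le\mu(G)\le(3/2+8\eps)\alpha$.

If $m<n\Delta^{1-\gamma}$, read the whole graph and find a $3/2$-approximate matching in $O(n+m)$ time, by the following standard method. Take a greedy maximal matching and visit each of its edges $uv$ once. If $u$ and $v$ have distinct unmatched neighbors $a$ and $b$, replace $uv$ by $au$ and $vb$. Matched nodes stay matched, so an edge that fails this test cannot pass it later. A new edge cannot pass it either, since one of its endpoints was unmatched in a maximal matching and so has no unmatched neighbor. The final matching thus has no augmenting path of length $1$ or $3$, and its size is at least $\frac23\mu(G)$.

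Both cases take $\Oe(n\Delta^{1-\gamma})$ time. This proves part 1, and completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
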